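\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\linh}{span}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dint}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Isotropic constants and simplicial vertices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Kipp's theorem that simplices are the only polytopes with a simplicial vertex that can locally maximize the isotropic constant. The proof writes the isotropic constant as a Gram determinant. It needs no random simplices, no second variation formula and no passage to lower dimensions. The same lemmas give Kipp's companion theorems on cross-polytopes and cubes.
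\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K\subset\R^n$, $n\geq 2$, be a \emph{convex body}, that is, a compact convex set with interior points, and let $A_K$ be the covariance matrix of the uniform distribution on $K$. The \emph{isotropic constant} $L_K$ is the affine invariant defined by
\[
L_K^{2n}=\frac{\det A_K}{(\vol K)^2}.
\]
Every convex body has an \emph{isotropic} affine image, meaning one with centroid $0$ and covariance matrix $I_n$. We call $K$ a \emph{local maximizer} if $L_{K'}\leq L_K$ for all convex bodies $K'$ sufficiently close to $K$ in the Hausdorff metric. This property is affinely invariant as well.

Bourgain's question \cite{Bou} whether $L_K$ has a universal upper bound was answered positively by Klartag and Lehec \cite{KL}, using an estimate of Guan \cite{Gua}. A recent preprint of OpenAI \cite{OAI} presents a proof that simplices are the only global maximizers. That statement does not exclude other local maximizers, and we do not use it.

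A vertex of a polytope is \emph{simplicial} if all facets through it are simplices. Rademacher \cite{Rad} showed that a maximizing polytope all of whose vertices are simplicial is a simplex. Kipp \cite[Thm.~1.2]{Kip} showed that one such vertex is enough.

\begin{theorem}[Kipp]\label{thm:main}
If a polytope $P\subset\R^n$ with a simplicial vertex is a local maximizer, then $P$ is a simplex.
\end{theorem}

The proof in \cite{Kip}, which is the only one we know of, imports three results: a first-order condition from \cite{Rad,KipPert}, the strict convexity theorem of Campi, Colesanti and Gronchi for moments of random simplices \cite[Thm.~3.1]{CCG}, and a lemma on RS-decomposability of pyramids \cite[Ex.~2.6]{CCG}. It shows that $P$ is a pyramid, transfers symmetry and indecomposability to the base, and repeats its construction there.

In Sections \ref{sec:first} and \ref{sec:vertex} we prove Theorem \ref{thm:main} from the definitions. We keep two geometric ideas of the earlier work: adjacent simplex facets are mirror images \cite{Rad}, and a simplicial vertex can be moved perpendicularly to such a mirror \cite{Kip}. The simplifications are the following.
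\begin{enumerate}
\item The convexity theorem is replaced by the rule ``base times height'' for a Gram determinant, which gives the exact formula \eqref{eq:quadratic}. (Another proof of that theorem, through the second derivative of $L_K$, is given in \cite{KipShadow}. For a sliding vertex of a polygon, the quadratic dependence on time was computed by Mastrantonis and Rubinstein \cite[Sect.~6]{MR}.) The same determinant yields the first-order condition.
\item The mirror property comes from a single test function, so there is no system of moment equations to solve.
\item The movement of the vertex is used to show that the mirror is a symmetry of all of $P$. It then follows at once that $P$ is the convex hull of two adjacent facets. The pyramid lemma and the argument in the base are not needed.
\end{enumerate}

A \emph{symmetric local maximizer} is a local maximizer of $L_K$ within the class of centrally symmetric convex bodies. Sections \ref{sec:symmetric} and \ref{sec:zones}, on which Theorem \ref{thm:main} does not depend, treat the two companion results \cite[Thms.~1.3 and 1.4]{Kip}.

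\begin{theorem}[Kipp]\label{thm:cross}
If a centrally symmetric polytope with a simplicial vertex is a symmetric local maximizer, then it is an affine image of the regular cross-polytope.
\end{theorem}

Up to translation, a \emph{zonotope} is a sum $Z=\sum_{i=1}^m[-z_i,z_i]$ of pairwise non-parallel segments. By the \emph{zone} of $z_i$ we mean the set of facets parallel to $z_i$. It is \emph{cubical} if these facets are all parallelepipeds.

\begin{theorem}[Kipp]\label{thm:cube}
If a zonotope with a cubical zone is a symmetric local maximizer, then it is an affine image of the cube.
\end{theorem}

Apart from linear algebra and calculus, we use only basic facts on faces of polytopes, for which see \cite{Zie}.

\section{First-order conditions and reflections}\label{sec:first}

Let $M_K$ be the Gram matrix of the functions $1,x_1,\dots,x_n$ in $L^2(K)$. The upper left entry of $M_K/\vol K$ is $1$, and its Schur complement is $A_K$. Hence
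\begin{equation}\label{eq:gram}
L_K^{2n}=\frac{\det M_K}{(\vol K)^{n+3}}.
\end{equation}
We first derive the condition of \cite{Rad,KipPert} from this formula.

\begin{lemma}\label{lem:tilt}
Let the isotropic polytope $P$ be a local maximizer. For every facet $F$ and every linear function $\varphi$,
\begin{equation}\label{eq:first}
\int_F(|x|^2-n-2)\,\varphi(x)\dint x=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the outer unit normal of $F$, and let $Q$ be the polyhedron defined by the inequalities of the other facets. Tilting $F$ gives polytopes
\[
P_t=\{x+s\nu\in Q \mid x\in\aff F,\ s\leq t\varphi(x)\}
\]
that tend to $P$ as $t\to0$. For continuous $h$, dominated convergence gives
\[
\frac1t\Bigl(\int_{P_t}h-\int_Ph\Bigr)
=\int_{\aff F}\int_0^{\varphi(x)}(h\mathbf 1_Q)(x+ts\nu)\dint s\dint x
\longrightarrow\int_Fh\varphi,
\]
because $\mathbf 1_Q(x+ts\nu)\to\mathbf 1_F(x)$ unless $x$ is on the relative boundary of $F$. Since $M_P=(\vol P)I_{n+1}$, the functions $\log\det M_{P_t}$ and $\tr M_{P_t}/\vol P$ have the same derivative at $t=0$. By \eqref{eq:gram},
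\[
0=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\log L_{P_t}^{2n}
=\frac1{\vol P}\int_F\bigl(1+|x|^2-(n+3)\bigr)\varphi(x)\dint x.\qedhere
\]
\end{proof}

Two facets are \emph{adjacent} if they meet in a \emph{ridge}, a face of dimension $n-2$. For a ridge $G$ of an isotropic polytope, let $\rho_G$ be the orthogonal reflection in the hyperplane $\linh G$. The next lemma is due to Rademacher for simplices and to Kipp \cite[Lem.~2.3]{Kip} in general. Our test function isolates the positivity that makes Kipp's linear system invertible.

\begin{lemma}\label{lem:mirror}
Let $F,F'$ be adjacent facets of an isotropic polytope, both satisfying \eqref{eq:first}, and let $G=F\cap F'$. Suppose that some affine bijection $T\colon F\to F'$ fixes $G$ pointwise, as is the case if both facets are simplices or both are parallelepipeds. Then $F'=\rho_GF$.
\end{lemma}

\begin{proof}
Neither $\aff F$ nor $\aff F'$ contains $0$, so $T$ extends to an invertible linear map. It has the form $Tx=x+\alpha(x)w$, where $w\in\R^n$ and the linear function $\alpha$ is zero on $G$ and positive on $F\setminus G$. Thus
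\[
|Tx|^2-|x|^2=\alpha(x)\varphi(x),\qquad\text{where }\varphi(x)=\langle w,x+Tx\rangle.
\]
Apply \eqref{eq:first} to $F'$ and $\varphi\circ T^{-1}$, change variables by $T$, drop the constant Jacobian, and subtract \eqref{eq:first} for $F$ and $\varphi$. This gives
\[
0=\int_F(|Tx|^2-|x|^2)\,\varphi(x)\dint x=\int_F\alpha\varphi^2.
\]
So $\varphi$ vanishes on $F$, and hence on $\linh F=\R^n$. Therefore $T$ is orthogonal. It fixes $\linh G$ and is not the identity, so $T=\rho_G$.
\end{proof}

\section{Polytopes with a simplicial vertex}\label{sec:vertex}

A reflection propagates around a simplicial vertex. We repeat the argument of \cite{Rad} and \cite[Lem.~3.1]{Kip}.

\begin{lemma}\label{lem:star}
Let $P$ be an isotropic polytope whose facets satisfy \eqref{eq:first}, let $v$ be a simplicial vertex, and let $G$ be a ridge through $v$. Then $\rho=\rho_G$ permutes the set $\mathcal S$ of facets through $v$.
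\end{lemma}

\begin{proof}
By Lemma \ref{lem:mirror}, $\rho$ exchanges the two facets through $G$. Suppose that $E,\rho E\in\mathcal S$ and that $E'\in\mathcal S$ meets $E$ in a ridge $R$. Then $\rho R\subset\rho E$ is a ridge through $\rho v=v$. By Lemma \ref{lem:mirror} for $R$ and for $\rho R$,
\[
\rho E'=\rho\rho_RE=\rho_{\rho R}(\rho E)\in\mathcal S.
\]
The claim follows because $\mathcal S$ is connected under adjacency: its adjacency graph is the graph of a facet of the polar polytope.
\end{proof}

Next we slide parallel chords. Write points as $(y,s)\in\R^{n-1}\times\R$ and a polytope as
\[
P=\{(y,s)\mid y\in D,\ g(y)\leq s\leq f(y)\},
\]
where $D$ is the projection of $P$ to $\R^{n-1}$. The graph of $f$ is the union of the \emph{upper} facets, and the graph of $g$ is the union of the \emph{lower} facets. All other facets are vertical. The projections of the upper and lower facets are called upper and lower \emph{cells}. The following is a polytopal case of \cite[Thm.~3.1]{CCG}.

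\begin{lemma}\label{lem:slide}
Let the polytope $P$ be a local maximizer. If $\beta\colon D\to\R$ is affine on every cell, then $\beta$ is affine.
\end{lemma}

\begin{proof}
We first check that $P_t=\{(y,s+t\beta(y))\mid(y,s)\in P\}$ is convex for small $|t|$. For an upper cell $C$, let $f_C,\beta_C$ be the affine extensions of $f|_C,\beta|_C$. Since $f<f_C$ outside $C$, the inequality $f+t\beta\leq f_C+t\beta_C$ holds for small $|t|$ at all vertices of all upper cells, and hence on $D$. So $f+t\beta=\min_C(f_C+t\beta_C)$ is concave. Likewise $g+t\beta$ is convex.

The map $(y,s)\mapsto(y,s+t\beta(y))$ preserves volume, so $M_{P_t}$ is the Gram matrix of $1,y_1,\dots,y_{n-1},s+t\beta(y)$ in the fixed space $L^2(P)$. Let $\Pi$ be the orthogonal projection of $L^2(P)$ onto $\{1,y_1,\dots,y_{n-1}\}^\perp$. Then $\det M_{P_t}$ is the Gram determinant of the first $n$ functions times $\|\Pi(s+t\beta)\|^2$. By \eqref{eq:gram},
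\begin{equation}\label{eq:quadratic}
L_{P_t}^{2n}=c\,\|\Pi s+t\,\Pi\beta\|_{L^2(P)}^2
\end{equation}
with $c>0$ independent of $t$. This has a local maximum at $t=0$ only if $\Pi\beta=0$. As $\beta$ is continuous, it is then affine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Make $P$ isotropic. Take adjacent facets $F,F'$ through the simplicial vertex $v$, and rotate so that $\rho=\rho_{F\cap F'}$ is the map $(y,s)\mapsto(y,-s)$. As $F'=\rho F$ is different from $F$, one of these facets is upper and the other is lower.

Define $\lambda\colon\bd P\to\R$ to be the barycentric coordinate of $v$ on each facet through $v$, and zero on every other facet. These definitions agree on common faces. Put
\[
\beta_+(y)=\lambda(y,f(y)),\qquad \beta_-(y)=\lambda(y,g(y)).
\]
Then $\beta_+$ is affine on the upper cells and $\beta_-$ is affine on the lower cells.

If $\beta_+(y)\neq0$, then $(y,f(y))$ lies in an upper facet $E$ through $v$. By Lemma \ref{lem:star}, its mirror image lies in the lower facet $\rho E$, and it has the same barycentric coordinate of $v$. Hence
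\begin{equation}\label{eq:match}
g(y)=-f(y)\quad\text{and}\quad\beta_-(y)=\beta_+(y).
\end{equation}
The same holds if $\beta_-(y)\neq0$. Thus $\beta_+=\beta_-$ on all of $D$, and this function is affine by Lemma \ref{lem:slide}. It equals $1$ at the projection of $v$, so it is non-zero on a dense subset of $D$. By \eqref{eq:match} and continuity, $g=-f$ everywhere.

Now $f$ itself is affine on every cell, so Lemma \ref{lem:slide} shows that $f$ and $g$ are affine. Their graphs are therefore $F$ and $F'$, and $P=\conv(F\cup F')$. Two adjacent simplex facets have $n+1$ vertices in total, so $P$ is a simplex.
\end{proof}

\begin{remark}
Sliding with speed $f$ is Blaschke's shaking, which is applied to mirror-symmetric bodies in \cite{CCG,Rad}. Note also that the polytopes $P_t$ in Lemmas \ref{lem:tilt} and \ref{lem:slide} have no more facets than $P$. So, as in \cite[Rem.~3.6]{Kip}, it suffices to assume local maximality among polytopes with at most as many facets as $P$.
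\end{remark}

\section{Centrally symmetric polytopes}\label{sec:symmetric}

Let the isotropic polytope $P=-P$ be a symmetric local maximizer. Condition \eqref{eq:first} still holds: tilt the disjoint facets $F$ and $-F$ symmetrically, which doubles the derivative computed in Lemma \ref{lem:tilt}. So Lemmas \ref{lem:mirror} and \ref{lem:star} apply. Lemma \ref{lem:slide} remains valid for odd $\beta$, since then $P_t=-P_t$. The use of odd speeds goes back to Meckes \cite{Mec}.

\begin{proof}[Proof of Theorem \ref{thm:cross}]
Let $P$ be isotropic with a simplicial vertex $v$, and construct $\beta=\beta_+=\beta_-$ as above. The map $y\mapsto-y$ permutes the cells. Hence the odd function $\beta(y)-\beta(-y)$ is affine on every cell, and is therefore linear. Every vertex of $P$ lies on the graph of $f$ or of $g$, so the linear function $\ell_v(y,s)=\beta(y)-\beta(-y)$ equals $\pm1$ at $\pm v$ and $0$ at all other vertices.

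No facet lies in the linear hyperplane $\ker\ell_v$, so each facet contains $v$ or $-v$ and is a simplex. Thus every vertex $w$ is simplicial and has such a function $\ell_w$. Choose one vertex from each antipodal pair. The functions $\ell_w$ show that the chosen vertices are linearly independent, which proves the theorem.
\end{proof}

\section{Zonotopes with a cubical zone}\label{sec:zones}

For zonotopes, the coefficient of a generator takes the place of the barycentric coordinate. This choice and the induction through prisms follow \cite[Sect.~5]{Kip}.

\begin{proof}[Proof of Theorem \ref{thm:cube}]
For $n=2$ every vertex is simplicial, and Theorem \ref{thm:cross} applies. Let $n\geq3$, let $Z$ be isotropic, and let the zone $\mathcal S$ of $z=z_1$ be cubical. Write $Z=[-z,z]+Z'$ with $Z'=\sum_{i\geq2}[-z_i,z_i]$.

The members of $\mathcal S$ correspond to the facets of the projection of $Z$ along $z$, so $\mathcal S$ is connected under adjacency. Take adjacent $F,F'\in\mathcal S$ and choose coordinates for $\rho=\rho_{F\cap F'}$ as before. Then $\rho z=z$. The proof of Lemma \ref{lem:star}, with ``parallel to $z$'' in place of ``through $v$'', shows that $\rho$ permutes $\mathcal S$.

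Each $x\in\bd Z$ has a unique representation $x=\lambda(x)z+x'$ with $|\lambda(x)|\leq1$ and $x'\in Z'$. Indeed, on a facet outside $\mathcal S$ with outer normal $\nu$, the coefficient must be the sign of $\langle\nu,z\rangle$. On a parallelepiped in $\mathcal S$, it must be the affine coordinate running from $-1$ to $1$ along the edges of direction $z$. So $\lambda$ is odd, continuous, affine on each facet, and $\rho$-invariant on $\bigcup\mathcal S$.

Define $\beta_\pm$ from $\lambda$ as before. If $y$ lies in the projection of a non-vertical facet in $\mathcal S$, then $\beta_+(y)=\beta_-(y)$ by reflection. Otherwise both values belong to $\{-1,1\}$. The continuous function $\beta_+-\beta_-$ thus takes values in $\{0,\pm2\}$ and vanishes on the projection of $F$, so it vanishes identically. Hence $\beta_+=\beta_-$ is odd and affine on every cell, and is therefore linear.

It follows that $\lambda$ agrees with a linear function $\ell$ at all vertices of $Z$. For each $i$, some edge of $Z$ is a translate of $[-z_i,z_i]$. Comparing its endpoints gives $\ell(z)=1$ and $\ell(z_i)=0$ for $i\geq2$. So $Z'\subset\ker\ell$, and $Z$ is linearly equivalent to $Z'\times[-1,1]$. Since
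\[
L_{K\times[-1,1]}^{2n}=\tfrac1{12}L_K^{2(n-1)}
\]
for every convex body $K\subset\R^{n-1}$, the zonotope $Z'$ is a symmetric local maximizer in dimension $n-1$. Its facets are translates of faces of members of $\mathcal S$, so they are parallelepipeds. By induction $Z'$ is a parallelepiped, and hence so is $Z$.
\end{proof}

\end{document}
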